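\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,dsfont,enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand\1{{\mathds 1}}
\def\R{{\mathbb R}}\def\C{{\mathbb C}}\def\Z{{\mathbb Z}}
\def\cA{{\mathcal A}}\def\cB{{\mathcal B}}\def\cE{{\mathcal E}}\def\cF{{\mathcal F}}
\def\cG{{\mathcal G}}\def\cI{{\mathcal I}}\def\cN{{\mathcal N}}\def\cO{{\mathcal O}}
\def\cR{{\mathcal R}}\def\cS{{\mathcal S}}\def\cV{{\mathcal V}}\def\sH{{\mathsf H}}
\def\eps{\varepsilon}\def\per{{\rm per}}
\DeclareMathOperator{\Tr}{Tr}\DeclareMathOperator{\curl}{curl}\DeclareMathOperator{\dist}{dist}

\title[Antiferromagnetism from self-generated fields]{Antiferromagnetism and the thermodynamic limit for hydrogen crystals with self-generated magnetic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

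\begin{document}

\begin{abstract}
We consider a three-dimensional hydrogen crystal with Coulomb forces and a self-generated magnetic field, on an orthorhombic lattice with a unique shortest period. For every sufficiently small fine structure constant $\alpha>0$ and every sufficiently large lattice spacing $a$, we determine all ground states of the reduced Hartree-Fock model on all even supercells. There are exactly two, they do not depend on the supercell, and they are insulating antiferromagnets of doubled period. Hence the thermodynamic limit exists and lies strictly below the periodic energy. For the full many-body Pauli-Coulomb Hamiltonian, we prove that ground states show the same order on all but a fraction $O(a^{-1/3})$ of the bonds, uniformly in large volumes.
\end{abstract}

\maketitle

\section{Introduction}

Electrons carry currents and spins, and thereby create a magnetic field. The model in which the energy is minimised over this field too goes back to Fr\"ohlich, Lieb, Loss and Yau~\cite{FLL,LL,LY}. Its stability for small fine structure constant $\alpha$ was proved in~\cite{Fe,LLS}, and large atoms were studied in~\cite{EFS}. These works concern the size of the energy. Here we ask what the ground state of a crystal looks like.

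Without magnetic field, the reduced Hartree-Fock (rHF) energy is convex. The ground state then has the period of the nuclei, and the thermodynamic limit is a problem on one unit cell~\cite{CLL,CDL}. Gontier and Lahbabi~\cite{GL} introduced the unit cell problem with a self-generated field and found its stability threshold. Since convexity is lost, they asked for the limit of large supercells and whether the lattice symmetry can break. They described a possible mechanism, based on zero-modes at large $\alpha$, and left both questions open.

We answer both for dilute orthorhombic hydrogen crystals. The symmetry does break, for arbitrarily small $\alpha>0$, so the unit cell model of~\cite{GL} is not the thermodynamic limit in general. We identify the true limit and all minimisers on even supercells. The spins are parallel along the shortest period of the lattice and alternate in the other two directions. We then show that this pattern also appears in the many-body Schr\"odinger model.

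Exact period doubling is known for tight-binding chains~\cite{KL,LN}. In three-dimensional Coulomb models, translation symmetry is known to break in the Hartree-Fock electron gas (see~\cite{GHL}) and in Thomas-Fermi-Dirac-von Weizs\"acker theory with a large Dirac constant~\cite{Ri}. Those results do not identify the ground state in the thermodynamic limit, and we know of no earlier identification of a symmetry-broken one in a model of this kind. Our spin pattern is the one found for classical point dipoles by Luttinger and Tisza~\cite{LT}, and established on the cubic lattice by reflection positivity in~\cite{FS,Gi}. It differs from the N\'eel order caused by exchange, for which we refer to the recent preprint~\cite{MS} on the Hubbard model.

Our proof does not use reflection positivity, although it uses the reflections of~\cite{FS}. We cut the magnetic field along the faces of the cells and impose no boundary condition. Any divergence-free field in a cell extends by reflection, so nothing is lost, and the long-range dipolar interaction turns into an anisotropy of a one-cell problem. Continuity of the flux through the faces gives a Peierls condition. Tunnelling between cells is exponentially small but extensive. To remove it exactly, we show that its first variation cancels \emph{in each cell separately}. The long-range Hartree term is treated by convex duality.

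Section~\ref{sec:main} contains the models and the results. Section~\ref{sec:cell} solves the one-cell problem, and Sections~\ref{sec:rhf} and~\ref{sec:mb} contain the proofs of the two theorems.

\section{Notation and main results}\label{sec:main}

Fix $\ell_1,\ell_2>1$ and $\ell_3=1$. We place nuclei of charge one on
\[
\cR:=\{R=a(k_1\ell_1,k_2\ell_2,k_3\ell_3),\ k\in\Z^3\},\qquad\text{and set}\quad \tau_R:=(-1)^{k_1+k_2}.
\]
Let $\Gamma$ be the open rectangular cell centred at $0$ and $\Gamma_R:=\Gamma+R$. We write $R\sim R'$, and speak of a \emph{bond}, if the two cells share a face. With $p=-i\nabla$ and $B=\curl A$, the kinetic energy is
\[
T_A:=\tfrac12[\sigma\cdot(p+A)]^2=\tfrac12(p+A)^2+\tfrac12\sigma\cdot B .
\]

\subsection{The magnetic rHF model on supercells}

Let $\Tr_L$ be the trace per period of $L\cR$. We denote by $\cA_L$ the set of pairs $(\gamma,A)$ such that $A\in H^1_{\rm loc}$ is $L\cR$-periodic, and $0\le\gamma\le1$ is an operator on $L^2(\R^3,\C^2)$ commuting with $L\cR$-translations, with $\Tr_L\gamma=L^3$ and $\Tr_L(p^2\gamma)<\infty$. Its density is $\rho_\gamma$ and its magnetisation is $\mathbf m_\gamma(x)=\Tr_{\C^2}\sigma\gamma(x,x)$. Let $G_L$ be the $L\cR$-periodic Coulomb kernel of mean zero and $D_L$ its quadratic form. The energy per atom is
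\[
\cE_L(\gamma,A):=\frac1{L^3}\Big(\Tr_L(T_A\gamma)-\int_{L\Gamma}G_1\rho_\gamma+\frac12D_L(\rho_\gamma,\rho_\gamma)+\frac1{8\pi\alpha^2}\int_{L\Gamma}B^2\Big),
\]
and
\[
\boxed{I_L:=\inf\{\cE_L(\gamma,A),\ (\gamma,A)\in\cA_L\}.}
\]
Thus $I_1$ is the periodic energy of~\cite{GL}, and $\cE_{kL}=\cE_L$ on $\cA_L$. The energy is invariant under gauge transformations $(e^{-if}\gamma e^{if},A+\nabla f)$ with $\nabla f$ periodic, and under time reversal $(\sigma_y\overline\gamma\sigma_y,-A)$.

\subsection{Main result in the rHF case}

\begin{theorem}[Ground states and thermodynamic limit]\label{th:rhf}
There is $\alpha_0>0$ such that, for every $0<\alpha\le\alpha_0$, there are $a_0,c>0$ with the following property. For every $a\ge a_0$, there is $(\gamma_*,A_*)\in\cA_2$ such that:
\begin{enumerate}[(i)]
\item For every even $L$, the minimisers of $I_L$ are, up to gauge, exactly $(\gamma_*,A_*)$ and its time reversal.
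\item The density $\rho_{\gamma_*}$ is $\cR$-periodic, whereas for some $S\in[\frac34,1]$
\[
B_*(x+R)=\tau_RB_*(x),\qquad\int_{\Gamma_R}\mathbf m_{\gamma_*}=\tau_RS\,e_3\qquad(R\in\cR).
\]
The operator $\gamma_*$ is the spectral projection of its mean-field Hamiltonian below a gap of width at least $c$.
\item $I_L\ge I_2$ for all $L$, and $I_L=I_2+O(1/L)$ as $L\to\infty$ at fixed $a$. Moreover
\[
\lim_{L\to\infty}I_L=I_2\le I_1-c\,a^{-3}.
\]
\end{enumerate}
\end{theorem}

\subsection{The many-body model and its main result}

Let $\Lambda\subset\cR$ consist of the $N=L^3$ sites with $1\le k_i\le L$. For a normalised antisymmetric $N$-electron wave function $\Psi\in H^1$ and $A\in\dot H^1(\R^3,\R^3)$, the energy of~\cite{LLS} is
\begin{gather*}
\cE(\Psi,A):=\Big\langle\Psi,\Big(\sum_{k=1}^NT_A^{(k)}+V_C\Big)\Psi\Big\rangle+\frac1{8\pi\alpha^2}\int_{\R^3}B^2,\\
V_C:=\sum_{k<l}\frac1{|x_k-x_l|}-\sum_{k}\sum_{R\in\Lambda}\frac1{|x_k-R|}+\frac12\sum_{R\ne R'\in\Lambda}\frac1{|R-R'|}.
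\end{gather*}
Let $E_L$ be its infimum, and let $\mathbf S_R:=\langle\Psi,\sum_k\1_{\Gamma_R}(x_k)\sigma^{(k)}\Psi\rangle$ be the spin in $\Gamma_R$. A bond $R\sim R'$ of $\Lambda$ is \emph{ordered} if there is one sign $s\in\{\pm1\}$ with
\[
|\mathbf S_R-s\tau_Re_3|\le\tfrac14\quad\text{and}\quad|\mathbf S_{R'}-s\tau_{R'}e_3|\le\tfrac14 .
\]
Otherwise it is \emph{defective}.

\begin{theorem}[Order in the Schr\"odinger model]\label{th:mb}
There is $\alpha_0>0$ such that, for every $0<\alpha\le\alpha_0$, there are $a_0,C>0$ with the following property. For all $a\ge a_0$, all $L$ and all $(\Psi,A)$,
\[
\#\{\text{defective bonds}\}\le Ca^{-1/3}L^3+Ca^3\big(\cE(\Psi,A)-E_L+L^2\big).
\]
\end{theorem}

Thus states of energy $E_L+o(L^3)$ have, as $L\to\infty$, at most a fraction $Ca^{-1/3}$ of defective bonds. A state with the same spin in every cell has at least $2L^2(L-1)$ defective bonds, so its energy per atom is too high by at least $ca^{-3}$ for large $a$ and $L$.

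\begin{remark}
Theorem~\ref{th:mb} gives order over distances of $o(a^{1/3})$ lattice spacings. We prove order at infinite distance only in the rHF model. We have not computed $\alpha_0$ or $a_0$. The cubic lattice is excluded because the dipolar energy does not select an axis there.
\end{remark}

\subsection{Conventions}

We put $\kappa:=4\pi\alpha^2$ and $t_\pm:=\max(\pm t,0)$. We always take $\kappa$ small first, and then $a$ large. Generic constants $C_0,c_0$ depend only on $\ell_1,\ell_2$, while $C,c$ may also depend on $\kappa$. Symbols $O(\cdot)$ involving $\kappa$ or $\|B\|$ have constants of the first kind, and the others have constants of the second kind. The letter $\eps$ stands for any bound $Ce^{-ca}$.

\section{The one-cell problem}\label{sec:cell}

We treat the rHF case and the Schr\"odinger case together.

\subsection*{Step 1. Reflections and gauges}

For a box $\Omega$ homothetic to $\Gamma$, let $\cB(\Omega)$ be the space of divergence-free fields in $L^2(\Omega,\R^3)$, \emph{with no boundary condition}. We write $\cB=\cB(\Gamma)$, with norm $\|\cdot\|$. An isometry $g$ with linear part $O$ acts by $(gB)(gx)=\det(O)\,OB(x)$. The Pauli operator is covariant under this action, the spin being rotated by $\det(O)O$.

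Let $\theta_i$ be the reflection $x_i\mapsto-x_i$, and $\cG$ the group generated by the reflections in the faces of the cells. There is a unique $g_R\in\cG$ with $g_R\Gamma=\Gamma_R$, and it maps the constant field $e_3$ to $\tau_Re_3$. For a field $B$ on $\R^3$ we set
\[
B^R:=(g_R^{-1}B)|_\Gamma .
\]
For $b\in\cB$, let $b^\sharp$ be the field with $(b^\sharp)^R=b$ for all $R$. It is divergence-free on $\R^3$, because reflection in a face preserves the normal component. It is $2\cR$-periodic and has mean zero. Hence $A_b:=\curl(-\Delta)^{-1}b^\sharp$ is a vector potential, linear in $b$, and by Sobolev's inequality and scaling
\begin{equation}\label{eq:gauge}
\|A_b\|_{L^6(\Gamma)}\le C_0\|b\| .
\end{equation}
The same construction works in every box $\Omega$, with the same constant.

Let $\cO:=\{|x|<a/4\}$ and $\cO_R:=\cO+R$. Let $\cB_0\subset\cB$ be the subspace of fields supported in $\overline\cO$, and $\Pi_0$ the orthogonal projection onto it. All rotations act on $\cB_0$. If $h\in\cB_0^\perp:=\cB\ominus\cB_0$, then $\curl h=0$ in $\cO$, so $h$ and $A_h$ are harmonic there and
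\begin{equation}\label{eq:harm}
|h|\le C_0a^{-3/2}\|h\|,\qquad|\nabla^2A_h|\le C_0a^{-5/2}\|h\|\qquad\text{on }\tfrac12\cO .
\end{equation}
For $n\in\R^3$, define $h_n\in\cB_0^\perp$ by $\langle h_n,h\rangle=n\cdot h(0)$ for all $h\in\cB_0^\perp$. For a face $\Sigma$ of $\Gamma$, let $\cB_\Sigma\supset\cB_0$ be the closed subspace of fields with zero normal trace on $\Sigma$. The next two lemmas are proved at the end of the section.

\begin{lemma}[Geometry of the cell]\label{lem:geom}
We have $\|h_n\|^2=a^{-3}\sum_it_in_i^2$, where the $t_i$ do not depend on $a$ and $t_3>\max(t_1,t_2)$. Moreover $\dist(h_n,\cB_\Sigma)\ge c_0a^{-3/2}|n|$ for every face $\Sigma$.
\end{lemma}

\begin{lemma}[Large fields]\label{lem:large}
Let $H=T_A-|x|^{-1}-|U|$, with Dirichlet conditions on a ball or box $\Omega$. For $E_0>0$,
\[
\Tr(H+E_0)_-\le K_0\big(1+\|B\|_{L^2(\Omega)}^2\big),
\]
where $K_0$ depends only on $E_0$ and on a bound for $\|U\|_{L^6(\Omega)}$.
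\end{lemma}

\subsection*{Step 2. The atom in a ball}

Let $v:=-(|x|^{-1}-4/a)_+$. For $B\in\cB$ and $U\in L^6$, let $\lambda_1(B,U)\le\lambda_2(B,U)\le\cdots$ be the eigenvalues of
\[
\sH(B,U):=T_{A_B}+v+U\quad\text{on }L^2(\cO,\C^2),\text{ with Dirichlet conditions.}
\]
They depend on $B$ only through $B|_\cO$, and are even in $B$ by time reversal. Also, $\lambda_1$ is concave in $U$.

In the \emph{Schr\"odinger case}, we put $w_0=0$ and let $u>0$ be the normalised ground state of $-\frac12\Delta+v$ in $\cO$. In the \emph{rHF case}, $u$ is the positive normalised minimiser in $H^1_0(\cO)$ of the Hartree energy
\[
\frac12\int|\nabla u|^2-\int\frac{u^2}{|x|}+\frac12\iint\frac{u(x)^2u(y)^2}{|x-y|}.
\]
It is unique and radial by convexity in $u^2$. We define $w_0\in H_0^1(\cO)$ by $-\Delta w_0=4\pi u^2$ in $\cO$. Newton's theorem gives $v+w_0=u^2*|x|^{-1}-|x|^{-1}\le0$. As $a\to\infty$, $u$ converges in $H^1$ to the minimiser on $\R^3$~\cite{BBL,Li}, and the potential $u^2*|x|^{-1}$ converges uniformly. The limiting eigenvalue is negative, since otherwise the limit would be positive and superharmonic, hence not in $L^2$.

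In both cases, the lowest eigenvalue $\lambda_0$ of $\sH(0,w_0)$ has eigenspace $u\otimes\C^2$, and stays away from $0$ and from the rest of the spectrum as $a\to\infty$. By~\eqref{eq:gauge}, the form $\sH(B,w_0+U)-\sH(0,w_0)$ is bounded on $H^1$ by $C_0(\|B\|+\|B\|^2+\|U\|_6)$. Analytic perturbation theory~\cite[Chapter VII]{Ka} gives $\delta,c_1>0$, independent of $a$, with $\lambda_0\le-4c_1$ and such that for $\|B\|,\|U\|_6\le\delta$
\begin{equation}\label{eq:pert}
\lambda_{1,2}(B,w_0+U)=\bar\lambda\mp|z|\le\lambda_0+c_1,\qquad\lambda_3(B,w_0+U)\ge\lambda_0+3c_1 .
\end{equation}
Here $\bar\lambda+z\cdot\sigma$ is the effective $2\times2$ matrix, a bounded holomorphic function of $(B,U)$. We have $z(0,U)=0$ by spin degeneracy, and the first-order term of $z$ is $\frac12\int u^2B$. Setting $ZB:=\frac12\int u^2\,\Pi_0B$ and using~\eqref{eq:harm}, we get
\begin{equation}\label{eq:z}
\begin{gathered}
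z(B,U)=ZB+O\big(\|B\|(\|B\|+\|U\|_6+a^{-3/2})\big),\\
\bar\lambda(B,U)=\bar\lambda(0,U)+O(\|B\|^2).
\end{gathered}
\end{equation}
By Agmon's estimate, the normalised eigenfunctions for $\lambda_{1,2}$ satisfy
\begin{equation}\label{eq:agmon}
\|e^{c_0|x|}\psi\|_{H^1}\le C_0 .
\end{equation}
We fix $\delta$ so small that, in addition, $\frac12(p+A)^2+W\ge-c_1$ for every $A$ and every $W$ with $L^2$ norm at most $2\delta$ on each unit ball. This is possible by the diamagnetic and Sobolev inequalities.

\subsection*{Step 3. The cell functional}

By rotation covariance, $ZZ^*=\nu\,{\rm Id}$. We have $c_0\le\nu\le C_0$, the lower bound because the limit of $u^2e_3$ is not a gradient. Put $\beta_n:=Z^*n\in\cB_0$ and $\cS:=\{\beta_n,\ n\in\mathbb S^2\}$. Then
\begin{equation}\label{eq:dist}
\frac1{2\kappa}\|B\|^2-|ZB|=\frac1{2\kappa}\dist(B,\kappa\cS)^2-\frac{\kappa\nu}2 .
\end{equation}

Let $B=\kappa\beta$ with $\dist(\beta,\cS)\le\sqrt\nu/2$, so that $|Z\beta|\ge\nu/2$. In the Schr\"odinger case, we set $w(B)=0$ and $e(B)=\lambda_1(B,0)$. In the rHF case, we set
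\[
e(B):=\max_{w\in H^1_0(\cO)}\Big\{\lambda_1(B,w)-\frac1{8\pi}\|\nabla w\|^2\Big\},
\]
and call $w(B)$ the maximiser. To construct it, write $w=w_0+U$ and $\lambda_1=\bar\lambda-\kappa|z/\kappa|$. By~\eqref{eq:z}, the expression in braces is holomorphic in $(\kappa,\beta,U)$ near $\kappa=0$, $U=0$. For $\kappa=0$, it is stationary at $U=0$, with Hessian at most $-1/(4\pi)$. The implicit function theorem gives a critical point, which is the unique maximiser by strict concavity. In both cases, with $e_0:=\lambda_0-\frac1{8\pi}\|\nabla w_0\|^2$,
\begin{equation}\label{eq:e}
w(\kappa\beta)=w_0+O(\kappa),\qquad e(\kappa\beta)=e_0-\kappa|Z\beta|+O(\kappa^2).
\end{equation}
The remainders are holomorphic in $\beta$, with the same bounds, on a complex neighbourhood of fixed width. By uniqueness, $w$ is even and covariant.

By rotation invariance, $\bar\lambda(B,w(B)-w_0)$ takes a constant value $\mu=\lambda_0+O(\kappa)$ on $\kappa\cS$. On the tube
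\[
\cN:=\{B\in\cB,\ \dist(B,\kappa\cS)<\kappa\eta\}
\]
it differs from $\mu$ by at most $C_0\kappa\eta$, while $|z|\ge\kappa\nu/3$. We fix $\eta\le\sqrt\nu/4$ with $C_0\eta\le\nu/6$. For $B\notin\cN$ we (re)define $w(B):=w(\kappa\beta_{e_3})$.

Let $\varsigma$ be the uniform probability measure on $\partial\cO$. In the rHF case, $\cV$ is the set of $\cR$-periodic $\varphi\in H^1_{\rm loc}$ which are even in each coordinate and satisfy
\[
\int\varphi\,d\varsigma=0,\qquad\|\nabla\varphi\|:=\|\nabla\varphi\|_{L^2(\Gamma)}\le a^{-2}.
\]
Then $\|\varphi\|_{L^6(\Gamma)}\le C_0a^{-2}$. In the Schr\"odinger case, $\cV:=\{0\}$. For $\varphi\in\cV$, write $\sH_B:=\sH(B,w(B)+\varphi)$. Our choice of $\eta$ gives
\begin{equation}\label{eq:gap}
\lambda_1(\sH_B)\le\mu-c_0\kappa,\qquad\lambda_2(\sH_B)\ge\mu+c_0\kappa\qquad(B\in\cN).
\end{equation}
The cell functional is
\[
\boxed{F_\varphi(B):=\frac1{2\kappa}\|B\|^2+\mu-\Tr(\sH_B-\mu)_--\frac1{8\pi}\|\nabla(w(B)+\varphi)\|^2 .}
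\]
It is even and invariant under the $\theta_i$. The sum of the two middle terms is at most $\lambda_1(\sH_B)$, with equality on $\cN$.

\begin{proposition}\label{prop:cell}
For each $\varphi\in\cV$, there is an odd, $C$-Lipschitz map $\mathbb S^2\ni n\mapsto B_n=\kappa\beta_n+O(\kappa^2)$, covariant under the $\theta_i$, such that the ground state of $\sH_{B_n}$ has an even density and spin $-n+O(\kappa)$. The excess energy $\Xi(B):=F_\varphi(B)-F_\varphi(B_{e_3})$ has the following properties.
\begin{enumerate}[(a)]
\item If $B\notin\cN$, then $\Xi(B)\ge\frac1{8\kappa}\dist(B,\kappa\cS)^2$.
\item If $B\in\cN$ and $n=ZB/|ZB|$, then $\Xi(B)\ge c\|B-B_n\|^2+ca^{-3}(1-n_3^2)$.
\item (Peierls condition.) If $B$ is divergence-free on $\R^3$, $R\sim R'$ and $(ZB^R)_3(ZB^{R'})_3\le0$, then $\Xi(B^R)+\Xi(B^{R'})\ge ca^{-3}$.
\item $\min F_\varphi\le\min F_0+Ca^{-9/2}-\frac1{8\pi}\|\nabla\varphi\|^2$.
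\end{enumerate}
\end{proposition}

From (a) and (b) we get, for all $B\in\cB$,
\begin{equation}\label{eq:growth}
\Xi(B)\ge ca^{-3}\min_\pm\|B\mp B_{e_3}\|^2 .
\end{equation}

\subsection*{Step 4. Proof of Proposition~\ref{prop:cell}}\

\noindent\underline{Reduction to the sphere.}
The slice $\cN_n:=\{B\in\cN,\ ZB\in\R_+n\}$ is a ball centred at $\kappa\beta_n$ in $\R\beta_n\oplus\ker Z$. On it, by~\eqref{eq:dist} and~\eqref{eq:e},
\begin{equation}\label{eq:slice}
F_\varphi(\kappa\beta)=e_0-\frac{\kappa\nu}2+\frac\kappa2\|\beta-\beta_n\|^2+O(\kappa^2),
\end{equation}
with a holomorphic remainder. So $F_\varphi$ is uniformly convex on $\cN_n$ and has a unique minimiser $B_n=\kappa\beta_n+O(\kappa^2)$ there. With $f(n):=F_\varphi(B_n)$,
\begin{equation}\label{eq:conv}
F_\varphi(B)\ge f(n)+c\|B-B_n\|^2\qquad(B\in\cN_n).
\end{equation}
By the implicit function theorem, the derivatives of $B_n$ and $f$ of each order are bounded uniformly in $a$. Uniqueness gives the symmetries. In particular, $B_n$ is invariant under $x\mapsto-x$, so the density is even. The value of the spin follows from~\eqref{eq:z}.

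\medskip\noindent\underline{Outside the tube.}
Let $B\notin\cN$ with $\|B\|\le\delta$. By~\eqref{eq:pert}, $\Tr(\sH_B-\mu)_-\le|z|+2|\bar\lambda-\mu|$. By~\eqref{eq:z}, $\bar\lambda-\mu=O(\kappa^2+\|B\|^2)$. By stationarity at $U=0$, $\mu-\frac1{8\pi}\|\nabla(w(B)+\varphi)\|^2=e_0+O(\kappa^2)$. Hence
\[
F_\varphi(B)\ge e_0+\frac1{2\kappa}\|B\|^2-|ZB|-C_0(\kappa^2+\|B\|^2).
\]
By Lemma~\ref{lem:large}, this also holds for $\|B\|>\delta$. Outside $\cN$ we have $\kappa^2+\|B\|^2\le C_0\dist(B,\kappa\cS)^2$. Thus (a) follows from~\eqref{eq:dist} and~\eqref{eq:slice} for small $\kappa$.

\medskip\noindent\underline{The effect of $\varphi$.}
This concerns the rHF case only. For $B\in\cN$, let $\psi_B$ be the ground state of $\sH(B,w(B))$ and $\rho_B:=|\psi_B|^2$, so that $-\Delta w(B)=4\pi\rho_B$ in $\cO$. Let $\varphi^h$ be the harmonic function in $\cO$ which equals $\varphi$ on $\partial\cO$. Expanding $\lambda_1$ in $\varphi$ gives
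\[
F_\varphi(B)-F_0(B)=\int\rho_B\varphi^h-\frac1{8\pi}\|\nabla\varphi\|^2+O(a^{-4}),
\]
and the remainder is nonpositive by concavity. We have $\varphi^h(0)=\int\varphi\,d\varsigma=0$. Interior estimates and~\eqref{eq:agmon} give $|\nabla\varphi^h(0)|\le Ca^{-7/2}$ and
\[
\int\rho_B\varphi^h=\nabla\varphi^h(0)\cdot\int x\rho_B+O(a^{-9/2}).
\]
Therefore
\begin{equation}\label{eq:phi}
F_\varphi=F_0+O(a^{-7/2})\quad\text{on }\cN .
\end{equation}
By (a) and~\eqref{eq:conv}, $F_0$ attains its minimum at one of its fields $B_n$, where $\int x\rho_B=0$. Evaluating there proves (d).

\medskip\noindent\underline{The dipolar anisotropy.}
The Feynman-Hellmann formula and stationarity in $w$ give
\[
e'(B)h=\int J_B\cdot A_h,\qquad J_B:={\rm Re}\,\langle\sigma\psi_B,\sigma\cdot(p+A_B)\psi_B\rangle_{\C^2}.
\]
By gauge invariance, $J_B$ is orthogonal to gradients, and by~\eqref{eq:agmon} it decays exponentially in $L^1\cap L^{6/5}$. For $h\in\cB_0^\perp$, the affine Taylor polynomial of $A_h$ is $\frac12h(0)\times x$ plus a gradient. So~\eqref{eq:harm} yields
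\begin{equation}\label{eq:moment}
e'(B)h=-M(B)\cdot h(0)+O(a^{-5/2})\|h\|,\qquad M(B):=-\frac12\int x\times J_B .
\end{equation}
The map $B\mapsto J_B\in L^1$ is $C$-Lipschitz by~\eqref{eq:gap}. With the exponential decay and the Cauchy-Schwarz inequality, $M$ is bounded and $\frac12$-H\"older, uniformly in $a$.

Let $b_n$ be the minimiser of $F_0$ on $\cN_n\cap\cB_0$. By rotation covariance, $F_0(b_n)=:f_0$ does not depend on $n$, and $M(b_n)=mn$ for a scalar $m$. In $L^1$ we have $J_{b_n}=-\frac12\curl(u^2n)+O(\kappa)$, so $m=\frac12+O(\sqrt\kappa)$.

Write $B\in\cN_n$ as $b+h$ with $b\in\cB_0$ and $h\in\cB_0^\perp$. The segment from $b$ to $B$ lies in $\cN_n$, and $F_0(b)\ge f_0+c\|b-b_n\|^2$. Integrating~\eqref{eq:moment} along it, and using~\eqref{eq:phi}, we get
\[
F_\varphi(b+h)\ge f_0+c\|b-b_n\|^2+c\|h\|^2-Ca^{-3/2}\|h\|-Ca^{-7/2}.
\]
Comparison with $b_n$ shows that the minimiser $B_n$ satisfies $\|b-b_n\|+\|h\|\le Ca^{-3/2}$. In this range, the same integration and the H\"older continuity of $M$ give
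\[
F_\varphi(b+h)=F_0(b)+\frac1{2\kappa}\|h-\kappa mh_n\|^2-\frac{\kappa m^2}2\|h_n\|^2+O(a^{-7/2}).
\]
Minimising, we find
\begin{gather}
f(n)=f_0-\frac{\kappa m^2}{2a^3}\sum_it_in_i^2+O(a^{-7/2}),\label{eq:f}\\
(1-\Pi_0)B_n=\kappa mh_n+O(a^{-7/4}).\label{eq:hn}
\end{gather}
The remainder in~\eqref{eq:f} is bounded in every $C^k(\mathbb S^2)$, uniformly in $a$. By interpolation, it is $O(a^{-13/4})$ in $C^2$. Since $f$ is even in each $n_i$, the points $\pm e_3$ are critical. Lemma~\ref{lem:geom} now gives $f(n)-f(e_3)\ge ca^{-3}(1-n_3^2)$. Together with~\eqref{eq:conv}, this proves (b).

\medskip\noindent\underline{The Peierls condition.}
By (a) and (b), we may assume that $B^R,B^{R'}\in\cN$, with directions $n,n'$ such that $|n_3|,|n_3'|\ge\frac12$. Then $|n-n'|\ge1$. We have $g_{R'}=g_Rg$, where $g$ is the reflection in a face $\Sigma$ of $\Gamma$. The normal component of $B$ has no jump, so $B^R-B^{R'}\in\cB_\Sigma$. But $\dist(B_n-B_{n'},\cB_\Sigma)\ge ca^{-3/2}$ by~\eqref{eq:hn} and Lemma~\ref{lem:geom}. Hence $\|B^R-B_n\|+\|B^{R'}-B_{n'}\|\ge ca^{-3/2}$, and (c) follows from (b).\qed

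\subsection*{Proof of Lemma~\ref{lem:geom}}

By scaling, we take $a=1$. Let $\zeta\in C_c^\infty(\cO)$ be radial with integral one. By the mean value property, $h_n$ is the projection of $n\zeta$ onto $\cB_0^\perp$, that is,
\[
h_n=n\zeta+\nabla g_n-\Pi_0(n\zeta),\qquad g_n:=(-\Delta_\Gamma)^{-1}\partial_n\zeta,
\]
where $\Delta_\Gamma$ is the Dirichlet Laplacian. Outside $\cO$, $g_n$ coincides with the Dirichlet potential of a point dipole at $0$. If $h_n\in\cB_\Sigma$, this potential has zero Cauchy data on $\Sigma$, so it vanishes identically and $n=0$. This proves the second claim.

The form $\|h_n\|^2$ is diagonal by symmetry, and equals $-\|\nabla g_n\|^2$ plus a multiple of $|n|^2$. We subtract the free Green function from that of $\Gamma$, use the mean value property, and write the difference with heat kernels. This gives
\[
t_3-t_i=\int_0^\infty p_1p_2p_3\Big(\frac{q_i}{p_i}-\frac{q_3}{p_3}\Big)dt ,
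\]
where $p_i$ is the Dirichlet heat kernel of $(-\ell_i/2,\ell_i/2)$ at $(0,0)$ and $q_i$ is its mixed second derivative there. The eigenfunction expansion gives $tq_i/p_i=\vartheta(\pi^2t/\ell_i^2)$, with
\[
\vartheta(s):=s\sum_{k\ge2\text{ even}}k^2e^{-k^2s}\Big/\sum_{k\ge1\text{ odd}}e^{-k^2s}.
\]
It suffices to show that $\vartheta$ is strictly decreasing. For $s\ge\frac12$,
\[
(\log\vartheta)'(s)\le\frac1s-3+\sum_{k\ge3\text{ odd}}(k^2-1)e^{-(k^2-1)/2}<0 .
\]
For $s\le\frac12$, put $y=\pi^2/(4s)>4$. The method of images gives
\[
1-2\vartheta=\frac{2\sum_{j\ge1}(2j^2y-1+(-1)^j)e^{-j^2y}}{1+2\sum_{j\ge1}(-1)^je^{-j^2y}}.
\]
Each term of the numerator is positive and decreasing in $y$, and the denominator is positive and increasing. So $\vartheta$ increases with $y$.\qed

\subsection*{Proof of Lemma~\ref{lem:large}}

We use the running energy scale of~\cite{LLS}. Let $t:=1+\|B\|^2_{L^2(\Omega)}$, and let $N(E)$ be the number of eigenvalues of $H$ below $-E\le-E_0$. For $0<\theta\le1$, we have $T_A\ge\theta T_A\ge\frac\theta2((p+A)^2-|B|)$. The magnetic Cwikel-Lieb-Rozenblum inequality~\cite{AHS} bounds the number of negative eigenvalues of $(p+A)^2-W$ by $C_0\int W_+^{3/2}$. Thus
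\begin{align*}
N(E)&\le C_0\int_\Omega(|B|-E/\theta)_+^{3/2}+C_0\theta^{-3/2}\int_\Omega(|x|^{-1}+|U|-E/2)_+^{3/2}\\
&\le K_0\big(t(\theta/E)^{1/2}+(\theta E)^{-3/2}\big).
\end{align*}
The choice $\theta=(E_0/(tE))^{1/2}$ gives $N(E)\le K_0(t/E)^{3/4}$. As $N(E)$ is an integer, it vanishes for $E>K_0^{4/3}t$. Integration over $E$ ends the proof.\qed

\section{Proof of Theorem~\ref{th:rhf}: exact period doubling}\label{sec:rhf}

Until the last step, $L$ is even. Sums over cells run over one period unless stated otherwise.

\subsection*{Step 1. Linearisation of the Hartree term}

Let $v_\per$ and $\varsigma_\per$ be the $\cR$-periodisations of $v$ and $\varsigma$. Since $-\Delta v=4\pi(\varsigma-\delta_0)$, the two Coulomb terms in $L^3\cE_L$ equal
\[
\int_{L\Gamma}v_\per\rho_\gamma+\frac12D_L(\rho_\gamma-\varsigma_\per,\rho_\gamma-\varsigma_\per),
\]
up to $L^3$ times a constant that depends only on $\cR$. We drop this constant. For $\varphi\in\cV$ and $B=\curl A$ with $A$ periodic, set
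\begin{gather*}
\phi_B:=\varphi+\sum_{R\in\cR}w(B^R)\circ g_R^{-1},\qquad H_B:=T_A+v_\per+\phi_B,\\
\cF_\varphi(B):=\mu+\frac1{L^3}\Big(\frac1{2\kappa}\int_{L\Gamma}B^2-\Tr_L(H_B-\mu)_--\frac1{8\pi}\int_{L\Gamma}|\nabla\phi_B|^2\Big).
\end{gather*}
For neutral $q$ and periodic $\phi$, we have $\frac12D_L(q,q)\ge\int\phi q-\frac1{8\pi}\int|\nabla\phi|^2$. Since $\int\phi_B\,d\varsigma_\per=0$, it follows that
\begin{equation}\label{eq:dual}
\cE_L(\gamma,A)\ge\cF_\varphi(B)\qquad\text{on }\cA_L .
\end{equation}
If $\mu$ is not in the spectrum of $H_B$, equality holds exactly when
\begin{equation}\label{eq:scf}
\gamma=\1(H_B\le\mu)\quad\text{and}\quad-\Delta\phi_B=4\pi(\rho_\gamma-\varsigma_\per).
\end{equation}

Let $\Gamma_R^+:=R+\frac54\Gamma$. This box meets no ball other than $\cO_R$. We call $R$ \emph{regular} if $\|B\|_{L^2(\Gamma_R^+)}\le\delta$.

\begin{proposition}\label{prop:lin}
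For each $\varphi\in\cV$, there is $b_\varphi\in\cN$, fixed by $-\theta_1$, $-\theta_2$ and $\theta_3$, with
\begin{equation}\label{eq:close}
\|b_\varphi-B_{e_3}\|+|\cF_\varphi(b_\varphi^\sharp)-\min F_\varphi|\le\eps,
\end{equation}
and with the following property. Call $R$ \emph{good} if it is regular and $d_R:=\min_\pm\|B^R\mp b_\varphi\|\le a^{-4}$, and \emph{bad} otherwise. Then, for all even $L$ and all $B$,
\begin{equation}\label{eq:stab}
L^3\big(\cF_\varphi(B)-\cF_\varphi(b_\varphi^\sharp)\big)\ge ca^{-3}\sum_{R\text{ good}}d_R^2+\frac14\sum_{R\text{ bad}}\Xi(B^R).
\end{equation}
The only minimisers of $\cF_\varphi$ are $\pm b_\varphi^\sharp$.
\end{proposition}

We prove this in Steps 2 to 5. In Step 6 we choose $\varphi$ so that~\eqref{eq:scf} holds.

\subsection*{Step 2. Operators with many wells}

Let $H=\frac12(p+A)^2+W$, with $W$ a Hermitian matrix potential, act on $\R^3$, or on a box with Dirichlet conditions. We say that $H$ \emph{has wells} $X\subset\cR$ if:
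\begin{itemize}
\item for $R\in X$, the ball $\cO_R$ lies in the domain, $\|B^R\|\le\delta$, and $H$ is given on $\cO_R$ by the same expression as $H_B$;
\item the restriction of $W$ to the complement of $\bigcup_{R\in X}(R+\frac12\cO)$ has $L^2$ norm at most $2\delta$ on each unit ball.
\end{itemize}
Let $\psi_{R,1},\psi_{R,2}$ be the first two eigenfunctions of $\sH_{B^R}$, carried to $\cO_R$ by $g_R$ and a gauge transformation. Put
\[
\omega_R(H):=\Tr\1_{\Gamma_R}(H-\mu)_-\1_{\Gamma_R},\qquad\omega_{R,0}:=\Tr(\sH_{B^R}-\mu)_- .
\]

\begin{lemma}\label{lem:wells}
Let $H$ have wells $X$.
\begin{enumerate}[(i)]
\item If $X=\{R\}$, then $\Tr(H-\mu)_-\le\omega_{R,0}+\eps$.
\item If $B^R\in\cN$ for all $R\in X$, then $\dist(\mu,{\rm spec}\,H)\ge c$. The operator $Q:=\1(H\le\mu)-\sum_{R\in X}|\psi_{R,1}\rangle\langle\psi_{R,1}|$ satisfies $\|Q\|+\|\1_{\Gamma_R}Q\|_{\rm HS}\le\eps$. Moreover $|\omega_R(H)-\1_X(R)\omega_{R,0}|\le\eps$ for all $R$.
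\item If $H$ and $H'$ are as in (ii) and coincide within distance $d\ge a$ of $\Gamma_R$, then $|\omega_R(H)-\omega_R(H')|\le Ce^{-cd}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We follow the usual multiple well method~\cite{HS}. Cut off the $\psi_{R,k}$ smoothly outside $R+\frac34\cO$ and orthonormalise them. By~\eqref{eq:agmon}, they become eigenfunctions of $H$ up to errors of norm $\eps$, supported in disjoint balls. Let $\Pi$ be the projection onto their span.

For $f\in\ker\Pi$, use the IMS formula with functions $\chi_R$ supported in $\cO_R$ and equal to one on $R+\frac12\cO$, and with one exterior function. We have $|\langle\psi_{R,k},\chi_Rf\rangle|\le\eps\|f\|_{L^2(\cO_R)}$. By~\eqref{eq:pert} and the choice of $\delta$, we get $\langle f,Hf\rangle\ge(\lambda_0+2c_1)\|f\|^2$. Hence $H$ is within $\eps$, in norm, of an operator $\widetilde H$ for which the modified $\psi_{R,k}$ are exact eigenfunctions with eigenvalues $\lambda_k(\sH_{B^R})$, and which is at least $\lambda_0+2c_1$ on $\ker\Pi$. This proves (i) and, with~\eqref{eq:gap}, the gap in (ii).

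The potential $W$ is bounded in $L^2_{\rm unif}$, so the diamagnetic inequality gives $\|\1_{\Gamma_R}(H+C_0)^{-1}\|_{\rm HS}\le Ca^{3/2}$. Take a contour around the spectrum below $\mu$, at distance at least $c$ from the spectrum and from $[\mu,\infty)$. On it, Combes-Thomas conjugation~\cite{CT} gives, for the resolvent $G$ of $H$,
\begin{equation}\label{eq:CT}
\|\1_{\Gamma_R}G\,e^{c\dist(\cdot,\Gamma_R)}\|_{\rm HS}\le Ca^{3/2}.
\end{equation}
Both $\1(H\le\mu)$ and $(H-\mu)_-^{1/2}$ are contour integrals of $G$, and $\omega_R(H)=\|\1_{\Gamma_R}(H-\mu)_-^{1/2}\|_{\rm HS}^2$. So (ii) follows from $G-\widetilde G=G(\widetilde H-H)\widetilde G$. For (iii), take a cut-off $\chi$ equal to one within distance $d/2$ of $\Gamma_R$, and supported where the operators coincide. Then $\chi G=G'\chi+G'[H,\chi]G$, and~\eqref{eq:CT} for $G'$ gives $\|\1_{\Gamma_R}(G-G')\|_{\rm HS}\le Ce^{-cd}$.
\end{proof}

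\subsection*{Step 3. Expansion of the tunnelling energy}

For $r\ge1$, let $\Omega_{R,r}:=R+(2r+1)\Gamma$. If $B\in\cB(\Omega_{R,r})$ has all its cells in $\cN$, let $\omega_{R,r}(B)$ be the value of $\omega_R$ for the Dirichlet restriction of $H_B$ to this box. The function
\[
\Theta_{R,r}:=\omega_{R,r-1}-\omega_{R,r}
\]
is gauge invariant, even in $B$, and covariant under $\cG$. By Lemma~\ref{lem:wells}, $|\Theta_{R,r}|\le Ce^{-car}$. We claim that
\begin{equation}\label{eq:Theta}
|\Theta_{R,r}(B)|+\|\Theta_{R,r}'(B)\|+\|\Theta_{R,r}''(B)\|\le Ce^{-car}
\end{equation}
whenever every cell of $B$ is within $2a^{-4}$ of $\pm B_{e_3}$.

Indeed, add to $B$ a complex divergence-free field $\beta$ with $\|\beta\|_{L^2(\Omega_{R,r})}\le c$, and use the gauge~\eqref{eq:gauge} of the box for $\beta$. The resulting perturbation of $H_B$ is holomorphic in $\beta$, with relative form bound $C\|\beta\|$. Thanks to the gap, the Riesz projection $P$, which has rank $(2r+1)^3$, and the operator $(\mu-H_B)P$ extend holomorphically with bounded norms. So $\omega_{R,r}=\Tr\1_{\Gamma_R}(\mu-H_B)P$ extends with bound $Cr^3$, and $\|\Theta'''_{R,r}\|\le Cr^3$ on a ball of radius $c$ around $B$. For real $\beta$ the cells stay in $\cN$, so $|\Theta_{R,r}|\le Ce^{-car}$ on the real ball. Interpolation along lines gives~\eqref{eq:Theta}, with a smaller $c$.

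\subsection*{Step 4. The reference field and the cell-wise cancellation}

On the ball $\|b-B_{e_3}\|\le2a^{-4}$, we have
\begin{equation}\label{eq:hess}
F_\varphi''\ge ca^{-3}\quad\text{and}\quad\Xi\le Ca^{-8},
\end{equation}
by~\eqref{eq:growth} and because the derivatives of $F_\varphi$ are bounded by $C$. By Lemma~\ref{lem:wells}(iii),
\[
\cF_\varphi(b^\sharp)=F_\varphi(b)+\sum_{r\ge1}\Theta_{0,r}(b^\sharp),
\]
and the sum has $C^2$ norm at most $\eps$ on this ball. So this function of $b$ is strictly convex there and has a unique minimiser $b_\varphi$, which satisfies~\eqref{eq:close} and is therefore interior. The maps $-\theta_1,-\theta_2,\theta_3$ preserve the ball and the function, so they fix $b_\varphi$.

Let $\xi_{R,r}\in\cB(\Omega_{R,r})$ be the gradient of $\Theta_{R,r}$ at $b_\varphi^\sharp$, extended by zero. Each $(\xi_{R,r})^{R'}$ belongs to $\cB$, and the stationarity of $b_\varphi$ reads
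\[
\nabla F_\varphi(b_\varphi)+\sum_{r\ge1}\sum_{g\in\cG}(g\,\xi_{0,r})|_\Gamma=0 .
\]
By covariance, $\xi_{R,r}=g_R\xi_{0,r}$. For fixed $R'$, the element $g_{R'}^{-1}g_R$ runs through $\cG$ when $R$ runs through $\cR$. Therefore
\begin{equation}\label{eq:cancel}
\nabla F_\varphi(b_\varphi)+\sum_{r\ge1}\sum_{R\in\cR}(\xi_{R,r})^{R'}=0\qquad\text{for every }R' .
\end{equation}
This identity can be tested against unrelated elements of $\cB$ in different cells, with no matching of fluxes.

\subsection*{Step 5. Proof of~\eqref{eq:stab}}

Let $X$ be the set of good sites and $N_b$ the number of bad sites in a period.

\medskip\noindent\underline{The cost of bad cells.}
A regular bad cell has $\Xi(B^R)\ge ca^{-11}$, by~\eqref{eq:growth} and~\eqref{eq:close}. If $R$ is not regular, let $R'$ be the cell with the largest $\|B^{R'}\|$ among the $27$ which meet $\Gamma_R^+$. Then $\|B^{R'}\|\ge\delta/6$. So $R'$ is bad, and $\|B^{R'}\|^2\le32\kappa\,\Xi(B^{R'})$ by Proposition~\ref{prop:cell}(a). Consequently
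\begin{equation}\label{eq:bad}
\sum_{\rm bad}\Xi(B^R)\ge ca^{-11}N_b,\qquad\sum_{\text{not regular}}\big(1+\|B\|^2_{L^2(\Gamma_R^+)}\big)\le C_0\kappa\sum_{\rm bad}\Xi(B^R).
\end{equation}

\medskip\noindent\underline{Localisation.}
Take a periodic partition $\sum_{R\in\cR}\chi_R^2=1$, with $\chi_R\in C_c^\infty(\Gamma_R^+)$ and $|\nabla\chi_R|\le C_0/a$. We apply the IMS formula to the function $(\sum_{R\in X}\chi_R^2)^{1/2}$ and the functions $\chi_R$, $R\notin X$. The localisation error $\cI\le C_0a^{-2}$ is supported in the bad boxes $\Gamma_R^+$ and vanishes on all the balls. By the variational principle,
\[
\Tr_L(H_B-\mu)_-\le\Tr_L(H_X-\mu)_-+\sum_{\rm bad}\Tr(H_R^+-\mu)_- .
\]
Here $H_R^+$ is the Dirichlet restriction of $H_B-\cI$ to $\Gamma_R^+$, and
\[
H_X:=\tfrac12(p+A)^2+\1_{\bigcup_{R\in X}\Gamma_R^+}\big(\tfrac12\sigma\cdot B+v_\per+\phi_B-\cI\big)\quad\text{on }\R^3 .
\]
We estimate the regular bad cells by Lemma~\ref{lem:wells}(i), and the other bad cells by Lemma~\ref{lem:large} and~\eqref{eq:bad}.

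The operator $H_X$ has wells $X$. For $R\notin X$, we have $\omega_R(H_X)\le\eps$. For $R\in X$, let $r_R\in[0,\infty]$ be the supremum of the $r$ for which all cells of $\Omega_{R,r}$ are good, and $r_R=0$ if there is none. By Lemma~\ref{lem:wells},
\[
\Big|\omega_R(H_X)-\omega_{R,0}+\sum_{r\le r_R}\Theta_{R,r}(B)\Big|\le Ce^{-ca(r_R+1)}.
\]
There is a bad cell at lattice distance $r_R+1$ from $R$, so these errors sum to at most $\eps N_b$. For small $\kappa$, we obtain
\begin{multline}\label{eq:lower}
L^3\cF_\varphi(B)\ge\sum_{\rm good}\Big(F_\varphi(B^R)+\sum_{r\le r_R}\Theta_{R,r}(B)\Big)\\
+\sum_{\rm bad}\Big(\min F_\varphi+\frac12\Xi(B^R)\Big)-\eps N_b .
\end{multline}

\medskip\noindent\underline{Expansion in the good cells.}
For good $R$, choose the sign $s_R$ such that $\beta_R:=s_RB^R-b_\varphi$ has norm $d_R$. For bad $R$, put $\beta_R=0$. By Proposition~\ref{prop:cell}(c) and~\eqref{eq:hess}, adjacent good cells have the same sign. So the sign is constant on $\Omega_{R,r}$ for $r\le r_R$. Since $F_\varphi$ and $\Theta_{R,r}$ are even, \eqref{eq:hess} and~\eqref{eq:Theta} give
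\begin{align*}
F_\varphi(B^R)&\ge F_\varphi(b_\varphi)+\langle\nabla F_\varphi(b_\varphi),\beta_R\rangle+ca^{-3}\|\beta_R\|^2,\\
\Theta_{R,r}(B)&\ge\Theta_{0,r}(b_\varphi^\sharp)+\sum_{R'\in\Omega_{R,r}}\Big(\langle(\xi_{R,r})^{R'},\beta_{R'}\rangle-Ce^{-car}\|\beta_{R'}\|^2\Big).
\end{align*}
We insert these bounds in~\eqref{eq:lower}, and add the right side of the second one for the missing pairs $(R,r)$. The box of each missing pair contains a bad cell, so this costs at most $\eps N_b$. All linear terms now cancel by~\eqref{eq:cancel}. Using~\eqref{eq:close} in the bad cells, we are left with
\[
L^3\big(\cF_\varphi(B)-\cF_\varphi(b_\varphi^\sharp)\big)\ge(ca^{-3}-\eps)\sum_{\rm good}d_R^2+\frac12\sum_{\rm bad}\Xi(B^R)-\eps N_b .
\]
With~\eqref{eq:bad}, this is~\eqref{eq:stab}. A minimiser has no bad cell, $d_R=0$ everywhere, and a constant sign. This proves Proposition~\ref{prop:lin}.

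\subsection*{Step 6. Self-consistency}

The function $\mathcal D(\varphi):=\cF_\varphi(b_\varphi^\sharp)=\min_B\cF_\varphi(B)$ is concave and upper semicontinuous, because neither $\mu$ nor $w$ depends on $\varphi$. It therefore attains its maximum on the weakly compact ball $\cV$, at some point $\varphi$. By~\eqref{eq:close} and Proposition~\ref{prop:cell}(d),
\[
0\le\mathcal D(\varphi)-\mathcal D(0)\le Ca^{-9/2}-\frac1{8\pi}\|\nabla\varphi\|^2 .
\]
So $\varphi$ lies in the interior of $\cV$. We set
\[
B_*:=b_\varphi^\sharp,\qquad A_*:=A_{b_\varphi},\qquad\gamma_*:=\1(H_{B_*}\le\mu).
\]
The field $B_*$ is fixed by $\cG$ and by $-\theta_1,-\theta_2,\theta_3$. The translation by $a\ell_ie_i$ is the product of $\theta_i$ and a face reflection, hence $B_*(\cdot+R)=\tau_RB_*$. Time reversal preserves densities, so $\rho_{\gamma_*}$ and $\phi_{B_*}$ are $\cR$-periodic and even in each coordinate. By Lemma~\ref{lem:wells}(ii), $\gamma_*$ is at distance less than one from a periodic projection with one state per cell. Their Bloch fibres have equal ranks, so $\int_\Gamma\rho_{\gamma_*}=1$ and $(\gamma_*,A_*)\in\cA_2$.

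Thanks to the gap, $(b,\varphi)\mapsto\cF_\varphi(b^\sharp)$ is continuously differentiable on $\cN\times\cV$, with bounded derivative. Let $\dot\varphi\in\cV$ and $\varphi_t:=\varphi+t\dot\varphi$. Then $\cF_\varphi(b_{\varphi_t}^\sharp)\le\mathcal D(\varphi)+o(1)$ as $t\to0$, so $b_{\varphi_t}\to b_\varphi$ by~\eqref{eq:stab} and~\eqref{eq:bad}. Moreover
\[
0\ge\mathcal D(\varphi_t)-\mathcal D(\varphi)\ge\cF_{\varphi_t}(b_{\varphi_t}^\sharp)-\cF_\varphi(b_{\varphi_t}^\sharp).
\]
Dividing by $t$ and letting $t\to0^\pm$, we find
\[
\int_\Gamma\dot\varphi\,(\rho_{\gamma_*}-\varsigma)=\frac1{4\pi}\int_\Gamma\nabla\phi_{B_*}\cdot\nabla\dot\varphi .
\]
This also holds for constant $\dot\varphi$, by neutrality, and then for all periodic $\dot\varphi$, by symmetry. Hence $(\gamma_*,A_*)$ satisfies~\eqref{eq:scf}.

\subsection*{Step 7. Conclusion}

For even $L$ and $(\gamma,A)\in\cA_L$, we now have
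\[
\cE_L(\gamma,A)\ge\cF_\varphi(B)\ge\cF_\varphi(B_*)=\cE_2(\gamma_*,A_*).
\]
Equality forces $B=\pm B_*$ and then $\gamma=\1(H_B\le\mu)$. This proves (i).

By~\eqref{eq:scf}, $H_{B_*}$ is the mean-field Hamiltonian up to a constant, and it has a gap by Lemma~\ref{lem:wells}. The symmetries give $\int_{\Gamma_R}\mathbf m_{\gamma_*}=-\tau_RSe_3$ with $|S|\le1$. By Lemma~\ref{lem:wells}(ii) and Proposition~\ref{prop:cell}, $S=1+O(\kappa)$. Exchanging the names of the two minimisers gives (ii).

We have $I_L\ge I_{2L}=I_2$ for every $L$. For odd $L$, take $\chi\in C_c^\infty((L+\frac14)\Gamma)$ with $|\nabla\chi|\le C_0/a$, such that the $L\cR$-translates of $\chi^2$ sum to one. Periodise $\chi\gamma_*\chi$ and $\chi^2A_*$ over $L\cR$. The resulting pair lies in $\cA_L$ and has density exactly $\rho_{\gamma_*}$. Its kinetic and magnetic energies are altered only in $O(L^2)$ cells, so $I_L\le I_2+O(1/L)$.

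Finally, if $B$ is $\cR$-periodic, the fields $B^R$ are images of $B^0$ under the $\theta_i$, and $B^R=\theta_1B^0$ for $R=a\ell_1e_1$. So all the $\Xi(B^R)$ are equal, and they are at least $ca^{-3}$ by Proposition~\ref{prop:cell}(c). Every cell is then bad, and~\eqref{eq:dual} and~\eqref{eq:stab} give $I_1\ge I_2+ca^{-3}$.\qed

\section{Proof of Theorem~\ref{th:mb}: the many-body problem}\label{sec:mb}

We use Section~\ref{sec:cell} in the Schr\"odinger case. Since $-|x|^{-1}=v-4/a$ on $\cO$, the reference energy per atom is $e_a:=\min F_0-4/a=-\frac12+O(\kappa)$.

\subsection*{Step 1. Upper bound}

Let $b=B_{e_3}$. We take the potential $A_b$, cut off in one layer of cells around the crystal, and the Slater determinant of the ground states in the balls $\cO_R$, $R\in\Lambda$. The cut-off costs $CL^2$ by~\eqref{eq:gauge}. Each atom is neutral and has no dipole moment, so the interaction of two atoms is at most $C|R-R'|^{-5}$. Hence
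\begin{equation}\label{eq:upper}
E_L\le(e_a+Ca^{-5})N+CL^2 .
\end{equation}

\subsection*{Step 2. Localisation}

We localise each electron with a partition $\chi_\infty^2+\sum_{R\in\Lambda}\chi_R^2=1$, where $\chi_R$ is supported in $\cO_R$ and equals one on $R+\frac12\cO$. The IMS error is a one-body potential, bounded by $C_0a^{-2}$, which vanishes on these smaller balls. We call \emph{outer} the electrons assigned to $\chi_\infty$, and \emph{inner} the others. We drop the nonnegative kinetic energy of the outer electrons, and freeze their positions and spins.

This bounds $\cE(\Psi,A)$ from below by an average $\mathbb E$ over normalised states $\Phi$ of the inner electrons, which are antisymmetric within each ball. For each $\Phi$, the total number $N_R$ of electrons in $\Gamma_R$ is fixed. We write $\langle\cdot\rangle$ for expectations in $\Phi$. A site $R\in\Lambda$ is \emph{normal} if its cell contains exactly one electron and this electron is inner; its position is then denoted by $R+y_R$. All other sites of $\cR$ are \emph{abnormal}.

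\subsection*{Step 3. Electrostatics}

Onsager's positivity argument~\cite{On}, applied at scale $a$, would lose $Ca^{-3}$ per atom, which is too much. We apply it at scale $Ka$, with $K:=a^{1/9}$.

Let $\zeta$ be a smooth radial probability density of fixed shape, scaled to have support in $\{|x|\le a/16\}$. Put $Y_1:=\zeta*\zeta*|x|^{-1}$ and $Y_K(x):=K^{-1}Y_1(x/K)$. The kernel $Y_K$ is of positive type. By Newton's theorem, $0\le Y_K\le Y_1\le|x|^{-1}$, and $Y_1=|x|^{-1}$ for $|x|\ge a/8$. The difference $Y:=Y_1-Y_K$ vanishes for $|x|\ge Ka$, and $|\nabla^jY|\le C_0a^{-1-j}$ for $j\le3$.

Let $q_R:=\sum_{x_k\in\Gamma_R}\delta_{x_k}-\1_\Lambda(R)\delta_R$, and let $V_R$ be the Coulomb energy inside $\Gamma_R$. We replace $|x|^{-1}$ by $Y_1$ between different cells, and drop $\frac12Y_K(\sum q_R,\sum q_R)\ge0$. This gives
\[
V_C\ge\sum_R\Big(V_R-\frac12Y_K(q_R,q_R)\Big)+\frac12\sum_{R\ne R'}Y(q_R,q_{R'}).
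\]
Each site has at most $C_0K^3$ partners in the last sum. For normal sites, Taylor's formula gives
\begin{equation}\label{eq:taylor}
\begin{gathered}
Y_K(q_R,q_R)\le C_0(Ka)^{-3}|y_R|^2,\\
|Y(q_R,q_{R'})+y_R\cdot\nabla^2Y(R-R')y_{R'}|\le C_0a^{-4}(|y_R|^3+|y_{R'}|^3).
\end{gathered}
\end{equation}
In the pairs containing an abnormal site, we drop the repulsive terms, using $Y\ge0$. Inside an abnormal cell, we use $|x|^{-1}-Y_K\ge\frac12|x|^{-1}$ between electrons. All remaining errors involving abnormal sites, including the attraction of the outer electrons and the IMS error, are linear in the particle numbers. Their total is at most
\begin{equation}\label{eq:abn}
C_0K^3a^{-1}\sum_{\rm abnormal}\big(N_R+\1_\Lambda(R)\big).
\end{equation}

\subsection*{Step 4. The excess energy of a cell}

Let $E(j)$ be the ground state energy of $j$ electrons around one proton, without magnetic field and with the repulsion halved. We have $E(0)=0$, $E(1)=-\frac12$, and $E(j)\ge-1-(j-2)/8$ for $j\ge2$. Also $E(2)>-1$: otherwise a minimising sequence would converge to the doubly occupied hydrogen ground state, whose repulsion is positive. We can thus fix $\mu_1\in(-\frac12,-\frac13)$ such that
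\begin{equation}\label{eq:ion}
E(j)-\mu_1(j-1)\ge-\tfrac12+c_0|j-1|\qquad(j\ge0).
\end{equation}
We subtract $\mu_1(\sum_RN_R-N)=0$ from the energy. For $R\notin\Lambda$, the term $-\mu_1N_R$ absorbs the corresponding part of~\eqref{eq:abn}. For $R\in\Lambda$, with sums over the inner electrons of $\cO_R$, we define
\begin{multline*}
X_R:=\Big\langle\sum_k\Big(T_A^{(k)}-\frac1{|x_k-R|}\Big)+\frac12\sum_{k<l}\frac1{|x_k-x_l|}\Big\rangle\\
+\frac1{2\kappa}\|B^R\|^2-\mu_1(N_R-1)-e_a .
\end{multline*}

\noindent\underline{Abnormal sites.}
We claim that $X_R\ge c_0(1+N_R)$. If $\|B^R\|\le\kappa^{1/4}$, then in the gauge~\eqref{eq:gauge} we have $T_A\ge(1-C_0\kappa^{1/4})T_0-C_0\kappa^{1/4}$. By scaling, this lowers $E(j)$ by at most $C_0\kappa^{1/4}j$. The claim then follows from~\eqref{eq:ion}, since each outer electron contributes $-\mu_1>\frac13$. If $\|B^R\|>\kappa^{1/4}$, Lemma~\ref{lem:large} with $E_0=\frac14$ gives
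\[
X_R\ge\frac1{2\kappa}\|B^R\|^2-C_0(1+\|B^R\|^2)+\frac{N_R}{12},
\]
and the claim follows again.

\medskip\noindent\underline{Normal sites.}
After transport to $\cO$ and a change of gauge,
\[
X_R\ge\Xi(B^R)+\langle\sH_{B^R}-\lambda_1(\sH_{B^R})\rangle .
\]
Let $n_R$ be the direction of $ZB^R$ if $B^R\in\cN$, and $n_R=e_3$ otherwise. Let $P_R$ project this electron onto the ground state of $\sH_{B_{n_R}}$. On $\cN$, the ground state is gapped and depends on $B$ in a $C$-Lipschitz way, by~\eqref{eq:gap}. So Proposition~\ref{prop:cell}(a),(b) gives
\begin{equation}\label{eq:P}
\langle1-P_R\rangle\le CX_R .
\end{equation}
Since $|y_R|\le a$, \eqref{eq:agmon} yields $\langle|y_R|^j\rangle\le C+Ca^jX_R$ for $j=2,3$. The ground state density is even, so $P_Ry_RP_R=0$. Since $y_{R'}$ commutes with $P_R$ for $R'\ne R$, we get
\[
|\langle y_R\otimes y_{R'}\rangle|\le Ca\|(1-P_R)\Phi\|\,\|y_{R'}\Phi\|\le CaX_R^{1/2}\big(1+aX_{R'}^{1/2}\big).
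\]
The IMS error of this electron is at most $C_0a^{-5}|y_R|^3$.

\subsection*{Step 5. Conclusion}

Inserting these bounds in~\eqref{eq:taylor} and~\eqref{eq:abn}, we find
\begin{align*}
\cE(\Psi,A)-Ne_a&\ge\mathbb E\sum_{R\in\Lambda}\Big(X_R-\frac C{K^3a^3}-CK^3\big(a^{-4}+a^{-2}X_R^{1/2}+a^{-1}X_R\big)\Big)\\
&\ge\frac12\sum_{R\in\Lambda}\mathbb EX_R-CN\big(K^{-3}a^{-3}+K^6a^{-4}\big).
\end{align*}
With $K=a^{1/9}$ and~\eqref{eq:upper}, this becomes
\begin{equation}\label{eq:sum}
\sum_{R\in\Lambda}\mathbb EX_R\le2\big(\cE(\Psi,A)-E_L\big)+Ca^{-10/3}L^3+CL^2 .
\end{equation}

Suppose that $\mathbb EX_R\le c'a^{-3}$, where $c'$ is small and depends on $\kappa$. By Step 4, $\mathbb EX_R\ge c\min(1,\Xi(B^R))$. Hence $B^R\in\cN$, and $n_R$ is within $\frac18$ of $s_Re_3$ for a sign $s_R$. The operator defining $\mathbf S_R$ commutes with the localisation. The configurations in which $R$ is abnormal have probability at most $C\,\mathbb EX_R$, and contribute at most $C\,\mathbb EX_R$ to $\mathbf S_R$. For the others, we use~\eqref{eq:P} and the value of the spin in Proposition~\ref{prop:cell}. This gives
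\[
|\mathbf S_R+s_R\tau_Re_3|\le\tfrac18+C_0\kappa+Ca^{-3/2}\le\tfrac14 .
\]
If both ends of a bond satisfy $\mathbb EX_R\le c'a^{-3}$, their signs agree by Proposition~\ref{prop:cell}(c), and the bond is ordered. Every defective bond thus has an end with $\mathbb EX_R>c'a^{-3}$, and~\eqref{eq:sum} proves the theorem.\qed

\end{document}
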